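\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Clusters of settling spheres that never break up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ identical rigid spheres settling under gravity in an unbounded Stokes fluid. For every $N\ge3$ we prove that a set of initial positions of positive Lebesgue measure leads to motions in which all mutual distances are quasiperiodic, so that the cluster stays together forever. For $N\ge4$ these motions surround a family of steadily falling, linearly stable horizontal clusters, and they survive small changes of the radii and weights. In particular, Hocking's limit of six for stable regular polygons does not restrict stable clusters in general. The steady clusters are built by letting a cluster capture a distant pair of spheres. We show that their normal frequencies are linearly independent functions along the family, and apply reversible KAM theory. The results concern the exact Stokes problem, and no symmetry is imposed on the initial positions.
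\end{abstract}

\section{Introduction}

A \emph{bound cluster} is a motion of $N$ spheres settling in a viscous fluid in which the spheres never touch and their mutual distances stay bounded for all time. When inertia is neglected, two equal spheres keep their relative position, so they always form such a cluster. For more spheres the situation is delicate. Closely spaced groups fall faster than loose ones, and there is no attraction to bring back a sphere that has been left behind.

Jayaweera, Mason and Slack \cite{JMS} observed, at small Reynolds number, that three to six spheres can settle as a regular horizontal polygon, while groups of seven or more break up. Hocking \cite{Ho} found the same threshold in a linear analysis of polygons of point particles. Evenly spaced horizontal arrays suffer from Crowley's instability \cite{Cr}, which was recently proved for a square lattice of spheres of finite size \cite{Sheets}. Large clouds shed particles and split \cite{NB,MNG}, and three point particles already display chaotic scattering \cite{JTWG}.

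Bound motions have so far been obtained with the help of symmetry. Hocking \cite{Ho} and Caflisch, Lim, Luke and Sangani \cite{CLLS} found periodic isosceles motions of three particles. Golubitsky, Krupa and Lim \cite{GKL} combined time reversibility with dihedral symmetry to prove the existence of further periodic and quasiperiodic motions of three point particles, and indicated how to treat other polygons. The stability of periodic motions of three particles is studied in \cite{LM}. For large $N$, coaxial rings of particles were investigated in \cite{EJ,GBE}. The simulations of \cite{GBE}, in which the symmetry of the rings is imposed, show islands of quasiperiodic motion that last for very long times.

Symmetric initial positions form a null set, and a sphere that is slightly misplaced may eventually escape. The works above therefore leave open a basic question: does almost every cluster of many spheres break up? As far as we know, a set of bound clusters of positive measure has not been established for any $N\ge4$, even for point particles.

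\medskip
\noindent\textbf{Contribution:} \emph{For every $N\ge3$, the bound clusters of $N$ identical rigid spheres in Stokes flow have positive Lebesgue measure in $\R^{3N}$. For every $N\ge4$ there are linearly stable steady clusters, and the proportion of bound clusters among the nearby initial positions tends to one.}
\medskip

The precise statements are Theorems \ref{thm:steady} and \ref{thm:bound}. For even $N$ we also control the shape: the cluster can consist of $N/2$ pairs placed close to any prescribed pattern on a line.

Let us describe the argument. After translations and rotations about the vertical are removed, the phase space has dimension $3N-4$. Reflection in a horizontal plane reverses time. Steady horizontal clusters come in families of dimension $N-2$, and their small vertical oscillations obey
\[
\ddot z=-Az,\qquad z\in\R^N/\R\one,\qquad \one=(1,\dots,1).
\]
If $A$ has $N-1$ distinct positive eigenvalues, the steady family and its normal modes account for all $(N-2)+2(N-1)$ dimensions. Invariant tori can then fill a set of positive measure, provided the frequencies vary enough along the family.

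The main work is to produce such a family for every $N$. We add two particles at a large distance $1/\eps$, and choose their separation so that they fall as fast as the given cluster. This creates two modes with frequencies of order $\eps^{3/2}$. Both are oscillatory for a suitable orientation of the cluster. The ratio of their frequencies need not vary at leading order, so we go one order further. There the unknown part of the correction changes sign when the cluster is turned through the angle $\pi$, while the remaining part is explicit and does not vanish. This is what closes the induction.

Several problems remain. Our clusters are dilute and involve well separated length scales, and we give no explicit bound on their size or on the measure of the bound set. The tori form a Cantor family, so we do not obtain Lyapunov stability. We also do not know whether a densely packed cloud can remain bound with positive probability.

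\begin{remark}[Origin of the methods]
The use of reversibility in sedimentation goes back to \cite{CLLS,GKL}. The KAM theorem that we use, and its application to the excitation of elliptic normal modes, are due to Sevryuk \cite{Se}; see also \cite{BHS}. Building quasiperiodic motions of many particles by induction over separated scales is the strategy of Khanin \cite{Kh} for point vortices. Checking R\"ussmann's condition in a well spaced regime and extending it by analytic continuation is a device of Herman and F\'ejoz \cite{Fe} for the planetary problem. For $N=3$ our calculation is close to those in \cite{GKL,LM}, and we include it so that the theorem covers every $N$.
\end{remark}

\begin{remark}[Mean field limits]
Much of the rigorous work on sedimentation concerns the limit $N\to\infty$ on a bounded time interval, as in \cite{Hof,Me}. Here $N$ is arbitrary but fixed, and time is unbounded.
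\end{remark}

In Section \ref{sec:form} we formulate the equations and relate spheres to point particles. Section \ref{sec:kam} gives a criterion for a set of invariant tori of positive measure. Its hypotheses are verified in Section \ref{sec:est}, and the main theorems are stated and proved in Section \ref{sec:res}. The Appendix contains a normal form calculation for three particles.

\section{Formulation of the problem}\label{sec:form}

Let $e=(0,0,1)$ be the direction of gravity. Consider disjoint closed balls with centers $q_i$, radii $a_i$ and net weights $F_i$. Outside the balls the fluid velocity $u$ and the pressure $\mathsf p$ satisfy
\[
\mu\Delta u=\nabla\mathsf p,\qquad \operatorname{div}u=0,\qquad u\to0\ \text{ at infinity}.
\]
On the $i$-th sphere, $u$ equals a rigid motion whose velocity at the center is $U_i$. This sphere exerts the force $F_ie$ and no torque on the fluid. These conditions determine the $U_i$ uniquely \cite{KK}, and the centers move by
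\begin{equation}\label{eq:spheres}
\dot q_i=U_i(q),\qquad i=1,\dots,N.
\end{equation}
We choose units with $8\pi\mu=1$, so that the fundamental solution is
\[
\Phi(r)=\frac{I}{|r|}+\frac{rr^{T}}{|r|^3}.
\]
For identical spheres we take $F_i=1$ and $a_i=a$. Multiplying all positions and radii by the same factor only changes the unit of time. Thus small spheres at distances of order one are equivalent to unit spheres at large distances.

\subsection{Spheres and point particles}

\begin{lemma}\label{lem:mob}
Let $\mathcal K$ be a compact set of configurations of distinct points. For $q\in\mathcal K$ and small radii,
\[
U_i=\frac{4F_i}{3a_i}\,e+W_i(q,a_1,\dots,a_N,F).
\]
Here $W_i$ is linear in $F$, is holomorphic on a complex neighborhood of $\mathcal K\times\{0\}$, and satisfies $W_i(q,0,F)=\sum_{j\ne i}F_j\Phi(q_i-q_j)e$.
\end{lemma}

\begin{proof}
Let $\mathcal S\psi(s)=\int_{S^2}\Phi(s-s')\psi(s')\,ds'$, and let $\nu$ be the unit normal of $S^2$. We use the following classical facts \cite{HW,KK}. The operator $\mathcal S:H^{-1/2}(S^2)^3\to H^{1/2}(S^2)^3$ is bounded and symmetric, and it is coercive on the densities that annihilate $\nu$. For a constant vector $c$ we have $\mathcal S(c/4\pi)=4c/3$. A single layer potential is divergence free, has equal traces on the two sides of the surface, and solves the Stokes equations with its density as surface force.

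Let $H_0$ be the space of densities that annihilate $\nu$ and all rigid motions. We look for the flow in the form
\[
u(r)=\sum_j\int_{S^2}\Phi(r-q_j-a_js')\psi_j(s')\,ds',\qquad
\psi_j=\frac{F_je}{4\pi}+\psi_j^0,\quad \psi_j^0\in H_0 .
\]
Its trace on the $i$-th sphere is $a_i^{-1}\mathcal S\psi_i+\sum_{j\ne i}K_{ij}\psi_j$, where $K_{ij}$ has the kernel $\Phi(q_i-q_j+a_is-a_js')$. The trace has zero flux. Hence it is a rigid motion exactly when $H_0$ annihilates it, that is, when
\[
\mathcal S\psi_i^0+a_i\sum_{j\ne i}K_{ij}\psi_j=0\quad\text{in }H_0^* .
\]
The map $\mathcal S:H_0\to H_0^*$ is invertible by coercivity. The operators $K_{ij}$ are holomorphic in the positions and radii near $\mathcal K\times\{0\}$. A Neumann series therefore gives a holomorphic solution $\psi^0$, which vanishes when all radii vanish.

Inside each ball the flow is rigid and has constant pressure. Consequently the force and torque on the exterior fluid are those of $\psi_i$, namely $F_ie$ and $0$. Finally, $U_i$ is the mean of the trace, and $\mathcal S\psi_i^0$ has mean zero by the symmetry of $\mathcal S$. This gives the formula, with $W_i$ the mean of $\sum_{j\ne i}K_{ij}\psi_j$.
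\end{proof}

For identical spheres the first term of $U_i$ is a common translation. Removing it and setting $a=0$ gives the \emph{point particle system}. With $q_i=(x_i,z_i)\in\R^2\times\R$ and $r_{ij}=|q_i-q_j|$, it reads
\begin{equation}\label{eq:points}
\dot x_i=\sum_{j\ne i}\frac{(x_i-x_j)(z_i-z_j)}{r_{ij}^3},\qquad
\dot z_i=\sum_{j\ne i}\Big(\frac1{r_{ij}}+\frac{(z_i-z_j)^2}{r_{ij}^3}\Big).
\end{equation}

\subsection{Symmetries, reversibility and steady clusters}

We work with configurations whose horizontal positions $x_i$ are distinct. A \emph{shape} is such a configuration modulo translations and rotations about $e$. The shapes form the analytic manifold
\[
\mathcal M=\mathcal H\times(\R^N/\R\one),
\]
where $\mathcal H$, of dimension $2N-3$, consists of the planar configurations modulo rigid motions. Equation \eqref{eq:spheres} descends to
\begin{equation}\label{eq:red}
\dot\xi=P(\xi,z),\qquad \dot z=Q(\xi,z),\qquad(\xi,z)\in\mathcal M .
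\end{equation}
Reflecting a Stokes flow in a horizontal plane reverses the forces, and changing the sign of the flow restores them. By uniqueness, $P$ is odd and $Q$ is even in $z$, whatever the radii and weights. In other words, $(\xi,z)\mapsto(\xi,-z)$ reverses time.

We call $\xi$ \emph{steady} if $Q(\xi,0)=0$. The horizontal cluster then falls vertically without changing shape. Put
\[
A=-\partial_\xi Q(\xi,0)\,\partial_zP(\xi,0).
\]
If $A$ is invertible, then $\partial_\xi Q$ is onto, and the nearby steady shapes form an analytic manifold of dimension $N-2$.

A steady cluster is \emph{elliptic} if $A$ has distinct positive eigenvalues $\omega_1^2,\dots,\omega_{N-1}^2$. It is \emph{nondegenerate} if it is elliptic and the frequencies $\omega_k>0$ are linearly independent over $\R$ as germs of functions on the steady manifold. By analyticity, if the frequencies are linearly independent along a connected analytic family of elliptic clusters, then every member of that family is nondegenerate.

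\subsection{The linearized equations for point particles}

For \eqref{eq:points}, a planar configuration $x$ is steady when the numbers
\[
V_i(x)=\sum_{j\ne i}|x_i-x_j|^{-1}
\]
have a common value $V$. Let $f(v)=v/|v|^3$, and define the pair of matrices $B=(B_1,B_2)$ by
\[
(Bz)_i=\sum_{j\ne i}f(x_i-x_j)(z_i-z_j)\in\R^2 .
\]
For $u=(u^1,u^2)\in\R^N\times\R^N$ we write $B\cdot u=B_1u^1+B_2u^2$. The derivative of $(V_i)$ in the direction $u$ is $-B\cdot u$. The linearization of \eqref{eq:points} is therefore $\dot u=Bz$, $\dot z=-B\cdot u$, and
\begin{equation}\label{eq:A}
A=B_1^2+B_2^2 .
\end{equation}
These matrices annihilate $\one$. We use the same letters for their actions on $\R^N$ and on $\R^N/\R\one$. Note that rotating $x$ does not change $A$.

\begin{remark}[Regular polygons]
Formula \eqref{eq:A} gives the instability of the polygon for every $N\ge7$. Take $x_j=e^{ij\theta}$ with $\theta=2\pi/N$, and let $s_k=\sum_{j=1}^{N-1}(1-\cos kj\theta)/|1-e^{ij\theta}|^3$. The operator $B_1\pm iB_2$ maps the Fourier mode $k$ to the mode $k\pm1$, with the factor $s_1+s_k-s_{k\pm1}$. So the mode $k=1$ has the eigenvalue $s_2(2s_1-s_2)/2$, and
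\[
2(s_2-2s_1)=\sum_{j=1}^{N-1}\csc\frac{j\pi}N-2\cot\frac\pi{2N}.
\]
For $N\ge9$ this exceeds $\frac{2N}\pi(1+\frac12+\frac13+\frac14)-\frac{4N}{\pi}>0$. For $N=7,8$ direct evaluation gives $0.45\ldots$ and $1.16\ldots$. The eigenvalue is negative in all these cases.
\end{remark}

\section{A KAM criterion for the reduced equations}\label{sec:kam}

We use the reversible KAM theorem under R\"ussmann's condition. The number of variables $y$ in it need not equal the number of angles.

\begin{theorem}[{\bf Reversible KAM theorem} \cite{Se,BHS}]\label{thm:kam}
Let $Y\subset\R^m$ be a closed box, let $d\ge2$, and let $\mathcal O$ be a complex neighborhood of $\T^d\times Y$. Let $\omega:Y\to\R^d$ be analytic, with components that are linearly independent over $\R$. For every $\gamma>0$ there is $\delta>0$ with the following property. Suppose that $g_1,g_2$ are real analytic, are holomorphic and bounded by $\delta$ on $\mathcal O$, and are respectively even and odd in $\theta$. Then the system
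\[
\dot\theta=\omega(y)+g_1(\theta,y),\qquad\dot y=g_2(\theta,y)
\]
has invariant analytic $d$-tori with Diophantine linear flow. They are $\gamma$-close to tori $\{y=\mathrm{const}\}$, and they cover $\T^d\times Y$ up to a set of measure less than $\gamma$.
\end{theorem}

From now on, a \emph{KAM torus} is an invariant analytic torus with Diophantine linear flow.

\begin{proposition}\label{prop:modes}
Let $k+l\ge2$. Consider an analytic vector field near $\T^k\times Y\times\{0\}$ in $\T^k\times\R^m\times\C^l$, reversed by $(\varphi,y,w)\mapsto(-\varphi,y,\bar w)$ and of the form
\begin{equation}\label{eq:nf}
\dot\varphi=\Omega(y)+O(|w|),\qquad \dot y=O(|w|),\qquad \dot w_j=i\omega_j(y)w_j+O(|w|^2).
\end{equation}
Assume that the $k+l$ components of $(\Omega,\omega)$ are linearly independent on $Y$.
\begin{enumerate}
\item[(i)] The proportion of the set $\{y\in Y,\ \max|w_j|\le\eta\}$ covered by KAM $(k+l)$-tori contained in $\{\max|w_j|\le2\eta\}$ tends to one as $\eta\to0$.
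\item[(ii)] Fix a complex neighborhood of $\T^k\times Y\times\{0\}$. Every real analytic field that is reversed by the same involution, and is sufficiently close to \eqref{eq:nf} on this neighborhood, has a set of KAM $(k+l)$-tori of positive measure in it.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<\gamma<1$ and put $w_j=\eta\rho_je^{i\theta_j}$ with $\rho\in[\gamma,1]^l$. On a complex neighborhood that does not depend on $\eta$, the equations become
\[
(\dot\varphi,\dot\theta)=(\Omega,\omega)(y)+O(\eta),\qquad(\dot y,\dot\rho)=O(\eta).
\]
Reversibility gives the parities required by Theorem \ref{thm:kam}, which therefore applies on the box $Y\times[\gamma,1]^l$ for small $\eta$. The points with some $\rho_j<\gamma$ make up a proportion at most $l\gamma^2$. Since $\gamma$ is arbitrary, (i) follows.

For (ii), fix a small $\gamma$, and then fix $\eta$ so that the error terms are below $\delta/2$. They remain below $\delta$ for all nearby fields.
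\end{proof}

\subsection{Steady clusters}

\begin{lemma}\label{lem:steady}
Near an elliptic steady cluster, \eqref{eq:red} has the reversible form \eqref{eq:nf} with $k=0$, $m=N-2$ and $l=N-1$. Here $y$ parametrizes the steady manifold and the $\omega_j$ are the frequencies. All solutions of the linearized equation are bounded.
\end{lemma}

\begin{proof}
Complete $v=Q(\xi,0)$ to analytic coordinates $(y,v)$ on $\mathcal H$. By the parities of $P$ and $Q$,
\[
\dot y=O(|z|),\qquad \dot v=-A(y)z+O(|v|^2+|z|^2),\qquad\dot z=v+O(|z|^2).
\]
Let $v_j,z_j$ be the components of $v,z$ in an analytic basis of eigenvectors of $A(y)$, and put $w_j=v_j+i\omega_j(y)z_j$. This gives \eqref{eq:nf}, and $z\mapsto-z$ becomes $w\mapsto\bar w$. In the linearized equation $\dot y$ is a sum of oscillations with nonzero frequencies, so $y$ is bounded as well as $w$.
\end{proof}

\subsection{Periodic orbits}

The two frequencies of the equilateral triangle coincide. For $N=3$ we therefore start from periodic orbits.

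\begin{lemma}\label{lem:floquet}
Let an analytic field on an open subset of $\R^5$ be reversed by a linear involution $R$. Let $\Gamma:\T\times Y\to\R^5$, with $Y\subset\R^2$, be an analytic embedding such that $t\mapsto\Gamma(\Omega(y)t,y)$ is a solution, $\Omega>0$, and $R\Gamma(\varphi,y)=\Gamma(-\varphi,y)$. Suppose that these orbits have a nonreal Floquet multiplier $e^{i\vartheta(y)}$, where $\vartheta$ is real, analytic and not constant. Then Proposition \ref{prop:modes} applies with $k=l=1$.
\end{lemma}

\begin{proof}
The tangent space of the family carries only the multiplier $1$. Hence the multipliers $e^{\pm i\vartheta}$ are simple, and their real eigenplane is transverse to the family. By reversibility, the antilinear involution $E\mapsto R\bar E$ preserves the eigenline of $e^{i\vartheta}$ at $\Gamma(0,y)$. Choose an analytic eigenvector $E_0(y)$ that it fixes.

Transport $E_0$ by the linearized flow for the time $\varphi/\Omega$, and multiply the result by $e^{-i\vartheta\varphi/2\pi}$. This gives a $2\pi$-periodic vector $E(\varphi,y)$ with $RE(\varphi,y)=\overline{E(-\varphi,y)}$. In the coordinates
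\[
(\varphi,y,w)\mapsto\Gamma(\varphi,y)+\operatorname{Re}\big(wE(\varphi,y)\big)
\]
the field has the reversible form \eqref{eq:nf}, with $\omega=\vartheta\Omega/2\pi$. The ratio $\omega/\Omega$ is not constant, so $\Omega$ and $\omega$ are linearly independent.
\end{proof}

\section{The technical estimates for point particles}\label{sec:est}

Throughout this section we work with \eqref{eq:points}. We write $e_1,e_2$ for the standard basis of the horizontal plane.

\subsection{Rectangles and triangles}

\begin{lemma}\label{lem:rect}
A rectangle that is not a square is a nondegenerate steady cluster.
\end{lemma}

\begin{proof}
Let the vertices be $(\sigma_1b_1/2,\sigma_2b_2/2)$, with $\sigma_1,\sigma_2=\pm1$ and $b_1>b_2>0$, and let $c$ be the length of the diagonal. The cluster is steady by symmetry. Regarding the signs as functions on the vertices, we find
\[
B_1\sigma_1\in\R\one,\qquad B_1\sigma_2=\frac{2b_1}{c^3}\sigma_1\sigma_2,\qquad B_1(\sigma_1\sigma_2)=\frac2{b_1^2}\sigma_2 .
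\]
The formulas for $B_2$ follow by exchanging the indices. So $\sigma_1,\sigma_2,\sigma_1\sigma_2$ are eigenvectors of $A$, and the eigenvalues are $4/(b_1b_2c^3)$ times $b_1$, $b_2$ and $b_1+b_2$. They are positive and distinct. Expanding at $b_2=0$ shows that $\sqrt{b_1}$, $\sqrt{b_2}$ and $\sqrt{b_1+b_2}$ are linearly independent.
\end{proof}

\begin{lemma}\label{lem:tri}
For any three distinct points, $B_1^2+B_2^2$ is a scalar on $\R^3/\R\one$. For an equilateral triangle of side $\ell$, in any orientation, this scalar is $3/(2\ell^4)$, and $B_1$ has the eigenvalues $\pm\sqrt3/(2\ell^2)$.
\end{lemma}

\begin{proof}
Since $f$ is odd, every combination $c_1B_1+c_2B_2$ has trace zero on the plane $\R^3/\R\one$. Its square is therefore a scalar, given by a quadratic form in $(c_1,c_2)$. For an equilateral triangle this form is invariant under rotation by $2\pi/3$, so $B_1^2=B_2^2=A/2$.

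It remains to compute $A$. If $\sum x_i=0$ and $\sum z_i=0$, the representative of $Bz$ with sum zero is $\ell^{-3}(3x_iz_i-\sum_jx_jz_j)$. Using $|x_i|^2=\ell^2/3$ and $x_i\cdot x_j=-\ell^2/6$ for $i\ne j$, we get, modulo constants,
\[
(Az)_i=3\ell^{-6}\Big(3|x_i|^2z_i-\sum_j(x_i\cdot x_j)z_j\Big)=\frac{3}{2\ell^4}z_i .\qedhere
\]
\end{proof}

\subsection{Capture of a distant pair}

Let $x$ be a steady configuration of $n\ge3$ points, with $\sum x_i=0$ and with $A$ invertible on $\R^n/\R\one$. Then $0$ is a simple eigenvalue of $A$ on $\R^n$. So there is a unique row vector $p$ with $pA=0$ and $p\one=1$. Let $T=Df(e_1)=\operatorname{diag}(-2,1)$, write $Tx=(Tx_i)_i$, and define
\begin{equation}\label{eq:kappa}
\kappa(x)=p\,(B\cdot Tx)=\sum_ip_i\sum_{j\ne i}\frac{|x_i-x_j|^2-3((x_i-x_j)\cdot e_1)^2}{|x_i-x_j|^3}.
\end{equation}

\begin{proposition}\label{prop:capture}
Let $x$ be nondegenerate, or let it be an equilateral triangle. Assume that
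\begin{equation}\label{eq:cond}
\kappa(x)\ne0,\qquad 2\kappa(x)+nV>0 .
\end{equation}
After replacing $x$ by $-x$ if necessary, there is for every small $\eps>0$ a nondegenerate steady cluster of $n+2$ points of the form
\[
\tilde x_i=x_i+O(\eps^2),\qquad x_\pm=\eps^{-1}e_1\pm d/2,\qquad d=V^{-1}e_2+O(\eps).
\]
If $x$ is symmetric about the axis $\R e_1$, so is the new cluster.
\end{proposition}

\begin{proof}
We let $x$ range over a small connected neighborhood $\mathcal W$ of the given configuration, within the steady configurations with $\sum x_i=0$. All remainders below are analytic in $(x,\eps)$, including at $\eps=0$.

\emph{Step 1: the steady cluster.} Let $L$ be the orthogonal complement of the kernel of the derivative of $(V_i)\bmod\one$ at the given configuration. Translations lie in this kernel, so $\sum\tilde x_i=0$ for $\tilde x\in x+L$. Denote the speeds in the enlarged cluster by $V_i^*$ and $V_\pm^*$. Taylor's formula gives
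\begin{align*}
V_i^*&=V_i(\tilde x)+2\eps+O(\eps^2),\\
\tfrac12(V_+^*+V_-^*)&=|d|^{-1}+n\eps+O(\eps^2),\\
\eps^{-2}(V_+^*-V_-^*)&=-n\,d\cdot e_1+O(\eps^2).
\end{align*}
In the last line the term of order $\eps$ is linear in $\sum\tilde x_i$, and so it vanishes.

We require that the $V_i^*$ be equal, that the second line equal $V_1^*$, and that the third line vanish. At $\eps=0$ these equations have the solution $\tilde x=x$, $d=V^{-1}e_2$. Their Jacobian in $(\tilde x,d)$ is block triangular and invertible there. The implicit function theorem gives a locally unique solution, and it satisfies
\begin{equation}\label{eq:d}
\tilde x=x+O(\eps^2),\qquad d\cdot e_1=O(\eps^2),\qquad |d|^{-1}=V-(n-2)\eps+O(\eps^2).
\end{equation}
Uniqueness gives the statement on symmetry. We note from \eqref{eq:d} that
\begin{equation}\label{eq:fd}
f(d)\cdot e_1=O(\eps^2),\qquad f(d)\cdot Td=V-(n-2)\eps+O(\eps^2).
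\end{equation}

\emph{Step 2: the new matrices.} Let $B^*$ and $A^*$ be the matrices of the enlarged cluster. Modulo constants, its heights can be written uniquely as $(z_1,\dots,z_n,\zeta,-\zeta)$. We use $(z,\zeta)\in\R^n\times\R$ as coordinates. Write $f(x_\pm-\tilde x_i)=m_i\pm h_i$. Apply the definition of $B^*$, and subtract the mean of its values at $x_+$ and $x_-$. This gives the exact formula $B^*(z,\zeta)=(z',\zeta')$, where
\begin{equation}\label{eq:Bstar}
\begin{aligned}
z'_i&=(B(\tilde x)z)_i-2m_iz_i+\sum_jm_jz_j+\Big(2h_i-2f(d)-\sum_jh_j\Big)\zeta,\\
\zeta'&=\zeta\sum_jm_j-\sum_jh_jz_j .
\end{aligned}
\end{equation}
We have $f(\eps^{-1}e_1+v)=\eps^2e_1+\eps^3Tv+\eps^4H(v,v)+O(\eps^5)$, with $H$ bilinear and symmetric. Therefore
\begin{align*}
m_i&=\eps^2e_1-\eps^3Tx_i+\eps^4\Big(H(x_i,x_i)+\frac{H(e_2,e_2)}{4V^2}\Big)+O(\eps^5),\\
h_i&=\tfrac12\eps^3Td-\eps^4H(d,x_i)+O(\eps^5).
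\end{align*}
In particular $B^*(z,0)=(B(x)z,0)+O(\eps^2)|z|$, and the $\zeta$-row of $B^*$ is $O(\eps^2)$.

Let $k_1=(\one,0)$ and $k_2=(0,1)$. The first vector shifts the old cluster vertically relative to the pair, and the second tilts the pair. Since $\sum x_i=0$, formula \eqref{eq:Bstar} yields
\begin{align*}
B^*k_1&=(n-2)\eps^2e_1\,k_1-\tfrac n2\eps^3Td\;k_2+(2\eps^3Tx+\eps^4r,\,0)+O(\eps^5),\\
B^*k_2&=\big(-2f(d)+O(\eps^3)\big)k_1+n\eps^2e_1\,k_2+O(\eps^4).
\end{align*}
The vector $r=r(x)\in(\R^2)^n$ comes from the terms of order $\eps^4$ in the $m_i$. We only need to know that $r(-x)=r(x)$. Applying $B^*\cdot$ to these two formulas and using \eqref{eq:fd}, we obtain
\begin{equation}\label{eq:Ak}
\begin{aligned}
A^*k_1&=\big(n\eps^3f(d)\cdot Td+(n-2)^2\eps^4\big)k_1\\
&\qquad+\big(2\eps^3B(x)\cdot Tx+\eps^4B(x)\cdot r,\,0\big)+O(\eps^5),\\
A^*k_2&=\big(n\eps^3f(d)\cdot Td+n^2\eps^4+O(\eps^5)\big)k_2+\big(O(\eps^3),\,0\big).
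\end{aligned}
\end{equation}
The terms of order $\eps^2$ that might appear in $A^*k_2$ contain the factor $f(d)\cdot e_1$, and are therefore $O(\eps^4)$.

\emph{Step 3: the eigenvalues.} Split the space as $\{(z,0):pz=0\}\oplus\operatorname{span}(k_1,k_2)$, and identify the first summand with $\R^n/\R\one$. By \eqref{eq:fd}, \eqref{eq:Bstar} and \eqref{eq:Ak},
\[
A^*=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix},\qquad G_{12}=O(\eps^3),\qquad G_{21}=O(\eps^2),
\]
where
\begin{equation}\label{eq:fast}
G_{11}=B_1(\tilde x)^2+B_2(\tilde x)^2-4\eps^2B_1(x)+O(\eps^3)
\end{equation}
and, with $\chi=p\,(B(x)\cdot r)$,
\[
\eps^{-3}G_{22}=\begin{pmatrix}2\kappa+nV+(\chi-2(n-2))\eps&O(1)\\0&nV+2n\eps\end{pmatrix}+O(\eps^2).
\]
Since $G_{11}$ is invertible, the equation $G_{11}X+G_{12}=X(G_{21}X+G_{22})$ has an analytic solution $X=O(\eps^3)$. The graph of $X$ is invariant under $A^*$. Thus the spectrum of $A^*$ consists of those of
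\[
G_{11}-XG_{21}=G_{11}+O(\eps^5)\quad\text{and}\quad G_{22}+G_{21}X=G_{22}+O(\eps^5).
\]
By \eqref{eq:cond}, the second matrix has the analytic eigenvalues
\begin{equation}\label{eq:slow}
\begin{aligned}
\omega_n^2&=\eps^3\big(2\kappa+nV+(\chi-2(n-2))\eps+O(\eps^2)\big),\\
\omega_{n+1}^2&=\eps^3\big(nV+2n\eps+O(\eps^2)\big),
\end{aligned}
\end{equation}
which are positive and distinct for small $\eps>0$.

If $x$ is nondegenerate, the first matrix has distinct positive analytic eigenvalues $\omega_1^2,\dots,\omega_{n-1}^2$, equal to those of $A(x)$ at $\eps=0$. If $x$ is an equilateral triangle, then \eqref{eq:fast} and Lemma \ref{lem:tri} show that the first matrix is a positive scalar plus $\eps^2(-4B_1(x)+O(\eps))$. Its eigenvalues are again real, positive and analytic, and
\begin{equation}\label{eq:split}
\omega_1^2-\omega_2^2=4\sqrt3\,\ell^{-2}\eps^2+O(\eps^3).
\end{equation}
In both cases the new cluster is elliptic for small $\eps>0$.

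\emph{Step 4: independence of the frequencies.} Replacing $x$ by $-x$ changes the sign of $B(x)$ and preserves $V$, $p$, $\kappa$ and $r$. It therefore changes the sign of $\chi$. We make the choice for which $\chi\le0$ at the given configuration. There \eqref{eq:slow} gives
\begin{equation}\label{eq:ratio}
\frac{\partial}{\partial\eps}\Big|_{\eps=0}\log\frac{\omega_n^2}{\omega_{n+1}^2}=\frac{\chi-2(n-2)}{2\kappa+nV}-\frac2V<0 .
\end{equation}

Suppose that $\sum_{j=1}^{n+1}c_j\omega_j=0$ on $\mathcal W\times(0,\eps_0)$. The sum of the first $n-1$ terms is analytic at $\eps=0$. The sum of the last two is $\eps^{3/2}$ times an analytic function. So each sum vanishes identically. By \eqref{eq:ratio}, $c_n=c_{n+1}=0$. If $x$ is nondegenerate, setting $\eps=0$ in the first sum gives $c_1=\dots=c_{n-1}=0$. For the triangle, $\omega_1/\omega_2$ is not constant by \eqref{eq:split}, so $c_1=c_2=0$. The new clusters are therefore nondegenerate.
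\end{proof}

\begin{corollary}\label{cor:all}
For every $N\ge4$, system \eqref{eq:points} has a nondegenerate steady cluster.
\end{corollary}

\begin{proof}
Rotating $x$ does not change $p$ or $V$. By \eqref{eq:kappa}, the mean of $\kappa$ over all rotations is $-\frac12\sum_ip_iV_i=-V/2$. By continuity, some orientation has $\kappa=-V/2$, and then \eqref{eq:cond} holds. Now apply Proposition \ref{prop:capture} repeatedly, starting from Lemma \ref{lem:rect} for even $N$ and from an equilateral triangle for odd $N$.
\end{proof}

\subsection{Ladders}

The induction uses a new length scale at every step. For even $N$, two scales suffice. A \emph{ladder} is a configuration of $2M$ points $(X_j,\pm l_j)$ with $X_1<\dots<X_M$ and $l_j>0$. It is steady with $V=1$ when
\[
\frac1{2l_j}=1-\sum_{k\ne j}\sum_\pm\big((X_j-X_k)^2+(l_j\pm l_k)^2\big)^{-1/2}.
\]
Suppose that all gaps $X_{j+1}-X_j$ exceed a large constant depending on $M$. The contraction principle then gives a unique solution with $|l_j-\frac12|\le\frac14$, analytic in $X$. These ladders form a connected analytic family $\mathcal L_M$.

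\begin{proposition}\label{prop:ladder}
Let $M\ge2$ and $t_1<\dots<t_M$. There are nondegenerate ladders in $\mathcal L_M$ with $X=t'/\eps$, where $|t'-t|$ and $\eps>0$ are arbitrarily small.
\end{proposition}

\begin{proof}
\emph{Step 1: the spectrum.} Let $(\Lambda z)_j=\sum_{k\ne j}(z_j-z_k)/|t_j-t_k|^3$. This matrix is symmetric and nonnegative, with kernel $\R\one$. Adding a distant point perturbs its eigenvalues slightly and creates one small positive eigenvalue. By induction and analyticity, its spectrum is simple for a dense open set of $t$. We may assume that $t$ lies in this set.

Take $X=t/\eps$, so that $l_j=\frac12+O(\eps)$. We split the heights into those that are even and those that are odd under reflection in $\R e_1$. Both are recorded by their values at the points $(X_j,l_j)$. The matrix $B_1$ preserves parity and is $O(\eps^2)$. On odd heights,
\[
B_1=\eps^2\operatorname{diag}(b_j)+O(\eps^3),\qquad b_j=2\sum_{k\ne j}\frac{t_j-t_k}{|t_j-t_k|^3},\qquad b_1\ne0 .
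\]
The matrix $B_2$ exchanges the parities. It equals $2I+O(\eps)$ on odd heights and $\eps^3\Lambda+O(\eps^4)$ on even heights.

Hence $A=2\eps^3\Lambda+O(\eps^4)$ in each parity. This gives $M-1$ distinct positive eigenvalues in each. The remaining even eigenvalue belongs to the constants. On odd heights $B_2^2$ is singular for every $\eps$, because $B_2$ annihilates the even vector $\one$. First order perturbation of this simple zero eigenvalue by $B_1^2$ shows that the remaining odd eigenvalue is
\[
\frac{\eps^4}M\sum_jb_j^2+O(\eps^5)>0 .
\]
Thus the spectrum of $A$ on $\R^{2M}/\R\one$ is positive for this ladder and for all nearby ones in $\mathcal L_M$. The vector $p$ is even and tends to $\one^T/2M$ as $\eps\to0$. So \eqref{eq:kappa} gives $\kappa=1+O(\eps)$, and \eqref{eq:cond} holds for these ladders.

\emph{Step 2: continuation.} We show that the proposition holds for $M$ as soon as $\mathcal L_M$ has one nondegenerate member. Put $N=2M$. Given $N-1$ steady configurations, form a matrix whose columns list the square roots of the eigenvalues of their matrices $A$. Let $\Delta$ be the product of the determinants of these matrices over all choices of order and signs in each column. It is a polynomial in the coefficients of the characteristic polynomials.

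An elliptic cluster is nondegenerate exactly when $\Delta$ does not vanish identically for arguments near that cluster. Indeed, linear independence means that the values of each column span $\R^{N-1}$. No factor of $\Delta$ then vanishes identically, while a linear relation makes one factor vanish.

Now complexify, using the mutual distances as additional coordinates. The complex steady configurations at which $A$ is invertible form a complex manifold. Take a connected complex neighborhood of the parameters of $\mathcal L_M$, and remove the zeros of the determinant and of the discriminant of $A$. Neither function vanishes identically, so the remaining set is connected. Its image lies in one component of the complex manifold, and $\Delta$ is not identically zero for arguments in that component. The real points near a real point of the component form a uniqueness set for holomorphic functions. Hence every elliptic member of $\mathcal L_M$ is nondegenerate. Finally, an arbitrarily small change of $X$ in Step 1 makes the discriminant nonzero, and so makes the ladder elliptic.

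\emph{Step 3: induction.} Lemma \ref{lem:rect} gives a nondegenerate member of $\mathcal L_2$. Suppose that $\mathcal L_M$ has one. Steps 1 and 2 provide nondegenerate ladders with arbitrarily large gaps that satisfy \eqref{eq:cond}. Proposition \ref{prop:capture}, followed by a dilation that restores $V=1$, gives a nondegenerate member of $\mathcal L_{M+1}$.
\end{proof}

\subsection{Periodic orbits of three particles}

Let $N=3$. The area of the horizontal projection of the triangle is conserved by \eqref{eq:points}, and its levels are equivalent under dilation. In the Appendix we construct complex coordinates $(\alpha,\beta)$ on one level, centered at the equilateral triangle. After a constant change of time the equations are
\begin{equation}\label{eq:three}
\begin{aligned}
\alpha'&=\phantom{-}i\alpha\big(1-\tfrac{61}6|\alpha|^2-12|\beta|^2\big)+O_4,\\
\beta'&=-i\beta\big(1-\tfrac{61}6|\beta|^2-12|\alpha|^2\big)+O_4,
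\end{aligned}
\end{equation}
where $O_k$ denotes analytic terms of order at least $k$. The involution $R:(\alpha,\beta)\mapsto(\bar\alpha,\bar\beta)$ exchanges two labels and makes a half turn about a horizontal axis. It therefore reverses time for identical spheres of any radius. Together with the area, $\alpha$ and $\beta$ form a chart of $\mathcal M$ in which $R$ is linear.

\begin{proposition}\label{prop:three}
For $N=3$, the reduced point particle system satisfies the hypotheses of Lemma \ref{lem:floquet}.
\end{proposition}

\begin{proof}
Put $\alpha=\eps re^{i\varphi}$ and $\beta=\eps b$, with $r$ near $[1,2]$, and use $\varphi$ as time. With $c=12-\frac{61}6=\frac{11}6$,
\[
\frac{dr}{d\varphi}=O(\eps^3),\qquad\frac{db}{d\varphi}=-ib\big(1-c\eps^2(r^2-|b|^2)\big)+O(\eps^3).
\]
A solution starting at $\varphi=0$ with $b$ real has
\[
\eps^{-2}\operatorname{Im}b(\pi)=-\pi c\,b\,(r^2-b^2)+O(\eps).
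\]
By the implicit function theorem this vanishes for an analytic choice $b=b_\eps(r)=O(\eps)$. The solution then meets the fixed set of $R$ at $\varphi=0$ and at $\varphi=\pi$. So it is symmetric and closes at $\varphi=2\pi$. As $r$ and the area vary, these orbits fill an embedded copy of $\T\times Y$, which we parametrize proportionally to time.

On a level of the area, the return map to $\varphi=0$ is
\[
(r,b)\mapsto\big(r,\ b+2\pi ic\,\eps^2b\,(r^2-|b|^2)\big)+O(\eps^3).
\]
At $(r,b_\eps(r))$ its derivative is $I+\eps^2(J+O(\eps))$, where $J$ has the simple eigenvalues $0$ and $\pm2\pi icr^2$. Thus there is exactly one pair of nonreal multipliers. By reversibility this pair is invariant under inversion, so it has the form $e^{\pm i\vartheta}$ with $\vartheta=2\pi c\,\eps^2r^2+O(\eps^3)$ real. For a small fixed $\eps$, the function $\vartheta$ is not constant on $[1,2]$.
\end{proof}

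\section{Results}\label{sec:res}

We now return to rigid spheres.

\begin{theorem}[{\bf Stable steady clusters}]\label{thm:steady}
Let $N\ge4$ and $D>2$. For $N$ identical spheres of unit radius there is a compact analytic family $\Sigma\subset\mathcal M$ of steady horizontal clusters, of dimension $N-2$, in which all distances between centers exceed $D$. It has the following properties.
\begin{enumerate}
\item[(a)] Every cluster in $\Sigma$ is elliptic, and so is linearly stable modulo translations and rotations about the vertical.
\item[(b)] The proportion of the $\eta$-neighborhood of $\Sigma$ in $\mathcal M$ that is covered by KAM $(N-1)$-tori tends to one as $\eta\to0$.
\item[(c)] A set of KAM $(N-1)$-tori of positive measure also exists for all radii and weights sufficiently close to $1$.
\item[(d)] If $N=2M$, the clusters can be chosen to consist of $M$ pairs which, after a dilation, are arbitrarily close to any $M$ prescribed distinct points on a horizontal line.
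\end{enumerate}
\end{theorem}

\begin{proof}
Take a nondegenerate cluster of point particles from Corollary \ref{cor:all}, or from Proposition \ref{prop:ladder} in order to obtain (d). By Lemma \ref{lem:mob}, the reduced equations for spheres of radius $a$ are analytic in $(\xi,z,a)$ up to $a=0$. Since $\partial_\xi Q$ is onto, the steady manifold continues analytically as $\xi(y,a)$, with $y$ in a small box $Y$. Its members are elliptic for small $a$.

By nondegeneracy there are points $y_1,\dots,y_{N-1}\in Y$ with $\det(\omega_j(y_k,0))\ne0$. This determinant remains nonzero for small $a$, so the functions $\omega_j(\cdot,a)$ are linearly independent on $Y$. Fix such an $a$, small enough that all distances exceed $Da$, and dilate by $1/a$. Let $\Sigma$ correspond to a closed box in the interior of $Y$.

Lemma \ref{lem:steady} gives (a). The $\eta$-neighborhood of $\Sigma$ has measure comparable to $\eta^{2N-2}$, and it is contained in $\{y\in Y,\ \max|w_j|\le C\eta\}$ for some constant $C$. By Proposition \ref{prop:modes}(i), the part of the latter set not covered by tori has measure $o(\eta^{2N-2})$. This proves (b).

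For (c), keep $a$ fixed and vary the individual radii and weights. The equations retain their symmetries and their reversibility under $z\mapsto-z$. By Lemma \ref{lem:mob} they depend continuously on these parameters, uniformly on a complex neighborhood. Proposition \ref{prop:modes}(ii) applies.
\end{proof}

\begin{theorem}[{\bf Bound clusters have positive measure}]\label{thm:bound}
Let $N\ge3$ and $D>2$. For $N$ identical spheres of unit radius there are a constant $D'$ and a set of initial positions of positive Lebesgue measure in $\R^{3N}$ for which the solution of \eqref{eq:spheres} exists for all time and satisfies
\[
D\le|q_i(t)-q_j(t)|\le D'\qquad\text{for all }t\in\R\text{ and }i\ne j .
\]
Modulo translations and rotations about the vertical, each of these solutions is quasiperiodic with $N-1$ rationally independent frequencies.
\end{theorem}

\begin{proof}
We first find a set of KAM $(N-1)$-tori of positive measure, inside a compact subset of $\mathcal M$ on which all distances are at least $D$. For $N\ge4$ this is provided by Theorem \ref{thm:steady}.

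For $N=3$, Proposition \ref{prop:three} and Lemma \ref{lem:floquet} put the point particle system in the form \eqref{eq:nf}. The reduced field for spheres of radius $a$ is reversed by the same involution $R$. By Lemma \ref{lem:mob} it converges to the point particle field as $a\to0$, uniformly on a complex neighborhood of the periodic orbits. Proposition \ref{prop:modes}(ii) gives the tori for all small $a$, and we dilate by $1/a$.

The projection from configurations to $\mathcal M$ is a submersion, so the preimage of the tori has positive measure in $\R^{3N}$. The velocities are bounded on this preimage, so the solutions exist for all time. The mutual distances are continuous functions on $\mathcal M$, which gives the stated bounds.
\end{proof}

\appendix
\section*{Appendix}

We derive \eqref{eq:three}. Take indices modulo $3$, and write $q_{k+1}-q_{k+2}=(\xi_k,\zeta_k)\in\R^2\times\R$. Put
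\[
\rho_k=|\xi_k|^2,\qquad g_k=\frac{\zeta_k}{(\rho_k+\zeta_k^2)^{3/2}},\qquad E_k=\frac{\rho_k+2\zeta_k^2}{(\rho_k+\zeta_k^2)^{3/2}} .
\]
Then \eqref{eq:points} gives $\dot\xi_k=g_{k+2}\xi_{k+2}-g_{k+1}\xi_{k+1}$ and $\dot\zeta_k=E_{k+2}-E_{k+1}$. Since $\sum\xi_k=0$, the product $\xi_1\wedge\xi_2$ is constant. This is the conservation of area noticed in \cite{Ho}. We also get
\[
\dot\rho_k=\rho_k(g_{k+1}-g_{k+2})+(\rho_{k+1}-\rho_{k+2})(g_{k+1}+g_{k+2}).
\]

Write a real triple as $v_k=\langle v\rangle+2\operatorname{Re}(\hat v\,e^{2\pi ik/3})$. The triple $v_{k+1}-v_{k+2}$ has the coefficient $i\sqrt3\,\hat v$, and products obey
\[
\widehat{vw}=\langle v\rangle\hat w+\langle w\rangle\hat v+\overline{\hat v\hat w},\qquad
\langle vw\rangle=\langle v\rangle\langle w\rangle+2\operatorname{Re}(\hat v\,\overline{\hat w}).
\]
With $X=\hat\rho$ and $Z=\hat\zeta$, the equations become
\[
\dot X=i\sqrt3\,\big(\langle\rho\rangle\hat g+2\langle g\rangle X\big),\qquad\dot Z=-i\sqrt3\,\hat E .
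\]
Fix the area to be that of the equilateral triangle of side $1$. Heron's formula gives $\langle\rho\rangle^2=1+4|X|^2$, so $X$ and $Z$ are coordinates on this level. The relabeling $k\mapsto-k$, followed by a half turn about a horizontal axis, sends $(\rho_k,\zeta_k)$ to $(\rho_{-k},\zeta_{-k})$. It therefore conjugates $X$ and $Z$.

With $\rho=1+\sigma$ we have
\begin{align*}
g&=\zeta-\tfrac32\sigma\zeta+\tfrac{15}8\sigma^2\zeta-\tfrac32\zeta^3+O_4,\\
E&=1-\tfrac12\sigma+\tfrac38\sigma^2+\tfrac12\zeta^2-\tfrac5{16}\sigma^3-\tfrac34\sigma\zeta^2+O_4 .
\end{align*}
Here $\langle\zeta\rangle=0$ and $\langle\sigma\rangle=2|X|^2+O_4$. The product rules give
\begin{align*}
\langle g\rangle&=-\tfrac32(X\bar Z+\bar XZ)+O_3,\\
\hat g&=Z-\tfrac32\bar X\bar Z+\tfrac34|X|^2Z+\tfrac{15}8X^2\bar Z-\tfrac92|Z|^2Z+O_4,\\
\hat E&=-\tfrac12X+\tfrac38\bar X^2+\tfrac12\bar Z^2+\tfrac9{16}|X|^2X-\tfrac32|Z|^2X-\tfrac34Z^2\bar X+O_4 .
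\end{align*}
Set $X=2u$ and $Z=\sqrt2\,v$, and use $\sqrt{3/2}\,t$ as time. Then
\begin{align*}
u'&=i\big(v-3\bar u\bar v-|u|^2v-\tfrac92u^2\bar v-9|v|^2v\big)+O_4,\\
v'&=i\big(u-\tfrac32\bar u^2-\bar v^2-\tfrac92|u|^2u+6|v|^2u+3v^2\bar u\big)+O_4 .
\end{align*}
With $u=\alpha+\beta$ and $v=\alpha-\beta$ this becomes
\[
\alpha'=i(\alpha+Q_1+C_1)+O_4,\qquad\beta'=i(-\beta+Q_2+C_2)+O_4,
\]
where
\[
Q_1=-\tfrac{11}4\bar\alpha^2-\tfrac12\bar\alpha\bar\beta+\tfrac14\bar\beta^2,\qquad
Q_2=-\tfrac14\bar\alpha^2+\tfrac12\bar\alpha\bar\beta+\tfrac{11}4\bar\beta^2 .
\]
Each monomial of the cubic parts $C_1,C_2$ has exactly one conjugated factor. The resonant ones in $C_1$ are $|\alpha|^2\alpha$ and $|\beta|^2\alpha$, with the coefficients $-5$ and $-12$.

The quadratic terms are removed by substituting $\alpha+S_1$ for $\alpha$ and $\beta+S_2$ for $\beta$, where
\[
S_1=\tfrac{11}{12}\bar\alpha^2+\tfrac12\bar\alpha\bar\beta+\tfrac14\bar\beta^2,\qquad
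S_2=\tfrac14\bar\alpha^2+\tfrac12\bar\alpha\bar\beta+\tfrac{11}{12}\bar\beta^2 .
\]
This adds $(-\frac{11}2\bar\alpha-\frac12\bar\beta)\bar S_1+(-\frac12\bar\alpha+\frac12\bar\beta)\bar S_2$ to $C_1$. The two resonant coefficients become
\[
-5-\tfrac{121}{24}-\tfrac18=-\tfrac{61}6,\qquad-12-\tfrac14+\tfrac14=-12 .
\]
A cubic substitution removes the nonresonant cubic terms. Both substitutions have real coefficients, so they commute with conjugation. They also commute with the exchange of $\alpha$ and $\beta$, which is the time reversal $z\mapsto-z$. This exchange gives the equation for $\beta$, and \eqref{eq:three} follows.

\end{document}
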